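\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}
\newtheorem{exam}[thrm]{Example}
\numberwithin{equation}{section}

\newcommand{\LC}{\nabla^g}
\newcommand{\p}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf Ricci flat $G_2$-instanton connections with skew-symmetric\\[2mm]
torsion and the Clifford square of the torsion}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ivanov and Stanchev proved that an integrable $G_2$ manifold of constant type has harmonic torsion if its characteristic connection is a Ricci flat $G_2$-instanton. Ivanov, Petkov and Ugarte later showed that the torsion is even parallel. We give a short direct proof of both results. The torsion is regarded as a symmetric $8\times8$ matrix acting on spinors. Constant type makes the parallel spinor an eigenvector of the square of this matrix. One differentiation and one trace then show that the square is a scalar. The proof needs no second Bianchi identity, no Bochner formula and no contraction identities for the $G_2$ form.

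\medskip
AMS MSC2020: 53C10, 53C25, 53C27
\end{abstract}

\tableofcontents

\section{Introduction}

Supersymmetric backgrounds of the heterotic string carry a spinor which is parallel for a metric connection $\nabla$ whose torsion $T$ is a 3-form \cite{Str,Hull}. In dimension seven such a spinor amounts to a $G_2$ structure $\p$ with $\nabla\p=0$. By a theorem of Friedrich and Ivanov \cite{FI}, a given $\p$ admits a connection of this kind precisely when it is \emph{integrable}, that is, $d*\p=\theta\wedge*\p$ for a 1-form $\theta$, the Lee form. The connection is then unique and is known as the \emph{characteristic connection}. A recent survey is \cite{FF}.

The heterotic equations of motion lead one to ask for an instanton on the tangent bundle \cite{Iv}, and $\nabla$ is a natural candidate. Ivanov and Stanchev \cite{IS} studied this possibility for structures of \emph{constant type}, those for which the function $(d\p,*\p)$ is constant. The purpose of this note is to give a simpler proof of their main theorem, in the strengthened form found by Ivanov, Petkov and Ugarte \cite{IPU}. Below, $R$ and $Ric$ are the curvature and the Ricci tensor of $\nabla$, and $\LC$ is the Levi-Civita connection.

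\begin{thrm}\label{main}
Suppose that an integrable $G_2$ manifold $(M,\p)$ satisfies
\[
(d\p,*\p)=const.,\qquad R\in\mathfrak g_2\otimes\mathfrak g_2,\qquad Ric=0 .
\]
Then $\LC T=\nabla T=0$. In particular, $dT=\delta T=0$.
\end{thrm}

Neither compactness nor completeness is assumed. The conclusions $dT=\delta T=0$ and $\LC T=\nabla T$ form \cite[Theorem~1.1]{IS}, and the vanishing of $\nabla T$ is \cite[Theorem~1.2]{IPU}. We also recover \cite[Theorem~1.2]{IS}.

\begin{thrm}\label{second}
For an integrable $G_2$ manifold of constant type, each of the following properties implies the other two:
\begin{itemize}
\item[a)] $R\in S^2\Lambda^2$ and $Ric=0$;
\item[b)] $R(X,Y,Z,W)+R(Y,Z,X,W)+R(Z,X,Y,W)=0$;
\item[c)] $\LC T=\nabla T=0$.
\end{itemize}
When they hold, $\nabla(d\p)=0$.
\end{thrm}

The proof in \cite{IS} centres on the Lee form. It uses contraction identities for $\p$ and $*\p$ to express $\delta T$ and the Ricci and scalar curvatures through $\theta$. The contracted second Bianchi identity and a further tensor calculation show that $|T|$, $|\theta|$ and $\delta\theta$ are constant. A Bochner argument then gives $\nabla\theta=0$, and an algebraic result on 4-forms gives $dT=0$. The improvement in \cite{IPU} rests on an additional theorem, which says that an instanton characteristic connection with parallel Lee form has parallel torsion.

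We work instead with the Clifford square $T^2$ and the parallel spinor $\psi$. The curvature hypotheses give a Codazzi type equation for $T$ (Lemma~\ref{codazzi}), and constant type gives $T^2\psi=\mu\psi$ for a function $\mu$. Differentiating this relation once and taking a trace, we find $\tr(T^2-\mu)^2=0$ (Lemma~\ref{square}). No second derivative of $T$ occurs. Apart from elementary Clifford algebra, we use only the standard formulas for the curvature and torsion of $\nabla$ recalled in Sections~\ref{prel} and~\ref{g2}. No result of \cite{IS} or \cite{IPU} is used.

Some of the ingredients are known. The first equation in \eqref{B} is a case of \cite[Corollary~3.2]{FI}. The relation $3dT=2\sigma^T$, with $\sigma^T$ as in \eqref{sigma}, is also a step in \cite{IS}, and for flat connections it appears in \cite{AF}. Studying $T$ through its eigenvalues on spinors is a familiar method when $T$ is already known to be parallel, see \cite{F}. Our last step is the classical argument that a Codazzi tensor with two constant eigenvalues is parallel. What appears to be new is the spinorial Codazzi equation, together with the identity \eqref{key} and its trace.

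\begin{conv}
The manifold $M$ is connected, which is no loss of generality. Vectors and 1-forms are identified by the metric. We write $e_1,\dots,e_7$ for an orthonormal frame and sum over repeated indices. The monomials $e_{i_1}\wedge\dots\wedge e_{i_p}$, $i_1<\dots<i_p$, are orthonormal. Juxtaposition means Clifford multiplication, so $T^2$ is not the symmetric 2-tensor denoted by this symbol in \cite{IS}.
\end{conv}

\section{Preliminaries}\label{prel}

\subsection{The curvature of a connection with torsion 3-form}

Let $\nabla=\LC+\frac12T$. Our conventions are $R(X,Y,Z,W)=g([\nabla_X,\nabla_Y]Z-\nabla_{[X,Y]}Z,W)$ and $Ric(X,Y)=R(X,e_i,e_i,Y)$. Put
\begin{equation}\label{sigma}
\sigma^T=\tfrac12(e_i\lrcorner T)\wedge(e_i\lrcorner T),\qquad
D(X,Y,Z,W)=(\nabla_XT)(Y,Z,W)-(\nabla_YT)(X,Z,W).
\end{equation}
Equivalently, $\sigma^T(X,Y,Z,W)$ is the cyclic sum of $g(T(X,Y),T(Z,W))$ over $Y,Z,W$. The following formulas hold for every metric connection with torsion 3-form. The first three are in \cite[Section~2]{FI}. The fourth comes from the definition of $\nabla$, see the proof of \cite[Proposition~2.1]{AF}. The symbol $\mathfrak S$ denotes a cyclic sum.
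\begin{align}
R(X,Y,Z,W)&=\big(R^g+\tfrac12D+\tfrac14\sigma^T\big)(X,Y,Z,W)+\tfrac14g(T(X,Y),T(Z,W)),\label{curv}\\
(dT-2\sigma^T)(X,Y,Z,W)&=D(X,Y,Z,W)+D(Z,W,X,Y),\label{dT}\\
\mathfrak S_{XYZ}R(X,Y,Z,W)&=(dT-\sigma^T)(X,Y,Z,W)+(\nabla_WT)(X,Y,Z),\label{bianchi}\\
\LC_XT&=\nabla_XT+\tfrac12X\lrcorner\sigma^T.\label{LC}
\end{align}
We rewrite them in terms of the 2-forms $R_{XY}=R(X,Y,\cdot,\cdot)$ and $R^*_{XY}=R(\cdot,\cdot,X,Y)$, and of
\[
B_X=\nabla_XT+\tfrac12X\lrcorner dT\in\Lambda^3,\qquad F=\tfrac32dT-\sigma^T\in\Lambda^4 .
\]

\begin{lemma}
For all vectors $X,Y$,
\begin{gather}
e_i\wedge R_{Xe_i}=B_X,\qquad e_i\wedge R^*_{Xe_i}=X\lrcorner F-B_X,\label{wedge}\\
R_{XY}-R^*_{XY}=Y\lrcorner B_X-X\lrcorner B_Y-Y\lrcorner(X\lrcorner F).\label{pair}
\end{gather}
\end{lemma}

\begin{proof}
Sum \eqref{curv} cyclically over $Y,Z,W$. The term $R^g$ drops out and the terms quadratic in $T$ give $X\lrcorner\sigma^T$. By \eqref{dT}, the term $\frac12D$ gives $\nabla_XT+\frac12X\lrcorner(dT-2\sigma^T)$. This proves the first identity in \eqref{wedge}. The second is \eqref{bianchi}, because $(e_i\wedge R^*_{Xe_i})(Y,Z,W)=-\mathfrak S_{YZW}R(Y,Z,W,X)$.

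In \eqref{curv} only $D$ changes when the two pairs of arguments are exchanged. So \eqref{dT} shows that the left side of \eqref{pair}, evaluated on $Z,W$, equals $(D-\frac12dT+\sigma^T)(X,Y,Z,W)$. The right side equals $(D+dT-F)(X,Y,Z,W)$, which is the same.
\end{proof}

\subsection{Clifford multiplication in dimension seven}

The real spinor bundle $\Sigma$ of a spin 7-manifold has rank eight. Vectors act on it by skew-symmetric endomorphisms, with $XY+YX=-2g(X,Y)$. For a $p$-form $A$ one has
\begin{equation}\label{cliff}
XA=X\wedge A-X\lrcorner A,\qquad (-1)^pAX=X\wedge A+X\lrcorner A .
\end{equation}
A monomial of degree $1,\dots,6$ anticommutes with some $e_j$ and is therefore traceless. Hence a 3-form or 4-form $A$ acts as a \emph{symmetric traceless} endomorphism with $\tr A^2=8|A|^2$. In particular, $A$ vanishes if it acts as a scalar.

A monomial of degree three has square $1$. Two distinct ones anticommute unless they share exactly one index, and in that case $(e_1e_2e_3)(e_1e_4e_5)=-e_2e_3e_4e_5$. This gives the well-known formula for $T^2$ (see \cite{Ag}), and with \eqref{cliff} its consequence:
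\begin{equation}\label{T2}
T^2=|T|^2-2\sigma^T,\qquad [T^2,X]=-4X\lrcorner\sigma^T .
\end{equation}

\section{$G_2$ structures and the parallel spinor}\label{g2}

The group $G_2$ is the stabilizer in $Spin(7)$ of a unit spinor. Accordingly, a $G_2$ structure $\p$ determines a spin structure and a unit spinor field $\psi$ with the following properties (see \cite{FKMS} and \cite[Section~4]{FI}). A 2-form lies in $\mathfrak g_2$ if and only if it annihilates $\psi$. For a suitable choice of the sign of Clifford multiplication, $\la A\psi,\psi\ra=(A,\p)$ for all 3-forms $A$. Finally, there is an orthogonal splitting
\begin{equation}\label{split}
\Sigma=\mathbb R\psi\oplus\{X\psi : X\in TM\}.
\end{equation}

Let $\p$ be integrable. Its characteristic connection satisfies $\nabla\psi=0$, and by \cite[Theorem~4.8]{FI} its torsion is
\[
T=-*d\p+*(\theta\wedge\p)+\tfrac16(d\p,*\p)\p .
\]
Since $|\p|^2=7$ and $\p\wedge\p=0$, we get $(T,\p)=\frac16(d\p,*\p)$. By \eqref{split} there is a vector field $V$ such that
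\begin{equation}\label{Tpsi}
T\psi=\lambda\psi+V\psi,\qquad \lambda=\la T\psi,\psi\ra=\tfrac16(d\p,*\p).
\end{equation}
Thus constant type means $d\lambda=0$.

Because $\nabla$ is a $G_2$ connection, we always have $R_{XY}\psi=0$. The instanton condition $R\in\mathfrak g_2\otimes\mathfrak g_2$ says that $R^*_{XY}\psi=0$ as well.

\section{The instanton condition. Proof of Theorem~\ref{main}}

We first express the two curvature hypotheses in terms of spinors.

\begin{lemma}\label{codazzi}
If the characteristic connection is a Ricci flat $G_2$-instanton, then
\begin{gather}
\nabla_XT=B_X+\tfrac1{12}[T^2,X],\label{nablaT}\\
B_X\psi=0,\qquad B_XY\psi=B_YX\psi .\label{B}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{cliff} and \eqref{wedge},
\begin{equation}\label{ric}
e_iR_{Xe_i}=B_X-Ric(X,\cdot),\qquad e_iR^*_{Xe_i}=X\lrcorner F-B_X-Ric(\cdot,X).
\end{equation}
Both left sides annihilate $\psi$, so $B_X\psi=0$ and $(X\lrcorner F)\psi=0$. It follows that
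\[
4F\psi=e_i(e_i\lrcorner F)\psi=0,\qquad FX\psi=XF\psi+2(X\lrcorner F)\psi=0 .
\]
By \eqref{split} we have $F=0$, that is, $3dT=2\sigma^T$. Therefore $\nabla_XT=B_X-\frac13X\lrcorner\sigma^T$, which is \eqref{nablaT} in view of \eqref{T2}. Now apply \eqref{pair} to $\psi$. Since
\[
-2(Y\lrcorner B_X)\psi=(YB_X+B_XY)\psi=B_XY\psi,
\]
we obtain the second equation in \eqref{B}.
\end{proof}

The main step is the following.

\begin{lemma}\label{square}
Under the hypotheses of Theorem~\ref{main}, $T^2$ is a constant multiple of the identity.
\end{lemma}

\begin{proof}
Equations \eqref{Tpsi}, \eqref{nablaT} and \eqref{B} give
\[
0=d\lambda(X)=\la(\nabla_XT)\psi,\psi\ra=\tfrac16\la T^2\psi,X\psi\ra .
\]
By \eqref{split}, this means that
\[
T^2\psi=\mu\psi,\qquad\text{where}\quad \mu=|T\psi|^2=\lambda^2+|V|^2 .
\]
Put $N=T^2-\mu$. This endomorphism is symmetric, commutes with $T$ and annihilates $\psi$. We must show that $d\mu=0$ and $N=0$.

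From \eqref{nablaT} we have $\nabla_X(T^2)=TB_X+B_XT+\frac1{12}[N,TX+XT]$. Hence the derivative of $T^2\psi=\mu\psi$ reads
\[
d\mu(X)\psi=B_XT\psi+\tfrac1{12}N(TX+XT)\psi .
\]
Here $B_XT\psi=B_XV\psi=B_VX\psi$ by \eqref{B}, and $XT\psi=(\lambda-V)X\psi-2g(X,V)\psi$. So
\[
d\mu(X)\psi=\big(B_V+\tfrac1{12}N(T+\lambda-V)\big)X\psi .
\]
The right side is orthogonal to $\psi$, because $B_V$ and $N$ are symmetric and annihilate $\psi$. Thus both sides vanish, and $\mu$ and $|V|$ are constant. The operator in brackets also annihilates $\psi$, since $(T+\lambda-V)\psi=2\lambda\psi$. By \eqref{split} it is zero:
\begin{equation}\label{key}
12B_V=NV-N(T+\lambda).
\end{equation}

Recall that the product of a symmetric and a skew-symmetric endomorphism is traceless. By \eqref{key}, $NV$ is symmetric, whence
\[
|V|^2\tr N=-\tr\big((NV)V\big)=0 .
\]
As $|V|$ is constant, either $V\equiv0$ or $\tr N\equiv0$. In both cases the derivative of $\tr N$ along $V$ is zero. We compute this derivative from \eqref{nablaT} and \eqref{key}, using $\tr(T[T^2,V])=\tr B_V=0$ and $T^2-\lambda^2=N+|V|^2$:
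\begin{align*}
0=6\,d(\tr N)(V)&=12\tr(T\,\nabla_VT)=12\tr\big((T-\lambda)B_V\big)\\
&=\tr\big((T-\lambda)NV\big)-\tr N^2-|V|^2\tr N=-\tr N^2 .
\end{align*}
The last equality holds because $(T-\lambda)N$ is symmetric and $V$ is skew-symmetric. Since $N$ is symmetric, $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{square} and \eqref{T2}, the 4-form $\sigma^T$ acts as a scalar, so $\sigma^T=0$. Hence $dT=\frac23\sigma^T=0$, and \eqref{LC} and \eqref{nablaT} give $\LC_XT=\nabla_XT=B_X$. It remains to see that $B_X=0$. If $\mu=0$, then $T=0$ and there is nothing to prove. Otherwise $T$ is invertible.

For a spinor $\xi=f\psi+X\psi$ put $B_\xi=B_X$, and define $C(\xi,\eta,\zeta)=\la B_\xi\eta,\zeta\ra$. This trilinear form is symmetric in $\eta,\zeta$ because $B_X$ is symmetric, and in $\xi,\eta$ by \eqref{B}. It is therefore totally symmetric. The derivative of $T^2=\mu$ is $B_XT+TB_X=0$. So moving $T$ from one argument of $C$ to another changes the sign, and
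\[
C(T\xi,\eta,\zeta)=-C(\xi,T\eta,\zeta)=C(\xi,\eta,T\zeta)=-C(T\xi,\eta,\zeta).
\]
Thus $C=0$, and $\LC T=\nabla T=0$. A $\LC$-parallel form is closed and co-closed.
\end{proof}

\section{Pair symmetric curvature. Proof of Theorem~\ref{second}}

\begin{proof}
If a) holds, then $R^*_{XY}=R_{XY}\in\mathfrak g_2$. So $\nabla$ is a Ricci flat instanton, and Theorem~\ref{main} gives c).

If c) holds, then $dT=0$, and $\sigma^T=0$ by \eqref{LC}. Now \eqref{bianchi} gives b).

Suppose that b) holds. As for the Riemannian curvature tensor, b) and the skew-symmetry of $R$ in each pair imply $R\in S^2\Lambda^2$. Then $B_X=e_i\wedge R_{Xe_i}=0$. The first equation in \eqref{ric}, which is valid for every characteristic connection, yields $Ric(X,\cdot)\psi=0$. Hence $Ric=0$, and a) holds.

Finally, $\nabla\p=0$ shows that $d\p=(e_i\lrcorner T)\wedge(e_i\lrcorner\p)$. This form is $\nabla$-parallel when $T$ is.
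\end{proof}

\begin{exam}
{\rm Constant type cannot be dropped from Theorem~\ref{main}. The round $S^7$ carries the flat Cartan--Schouten connection, whose torsion is a 3-form with $\nabla T\ne0$. It is the characteristic connection of every $\nabla$-parallel $G_2$ structure inducing the round metric \cite[Section~4]{AF}. Being flat, it is a Ricci flat instanton. On the other hand, $\nabla_XT=-\frac13X\lrcorner\sigma^T$ and $3dT=2\sigma^T$ by \cite[Proposition~2.1]{AF}, so $dT\neq0$.}
\end{exam}

\end{document}
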